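\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{Conjecture}{Conjecture}
\newtheorem{TheoremA}{Theorem}
\renewcommand{\theTheoremA}{\Alph{TheoremA}}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\VV}{\mathbb V}
\newcommand{\bV}{\mathbf V}
\newcommand{\ba}{\mathbf a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fL}{\mathfrak L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
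\newcommand{\cS}{\mathcal S}
\newcommand{\unit}{\mathbf 1}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\KL}{\mathsf{KL}}

\title{Generators for chiral algebras of class $\mathcal S$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study generators for the genus zero chiral algebras of class $\cS$ in type A, as constructed by Arakawa. Lemos and Peelaers conjectured a list of strong generators for the chiral algebra of the theory $T_n$. We prove their conjecture for $n\leq 7$ and disprove it for every $n\geq 8$. For all $n$ and any number of punctures we give a corrected finite list, in which the minuscule fields carry dressings by symmetric polynomials. We also show that the fundamental multiplet alone generates under operator products.
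\end{abstract}
\maketitle

\section{Introduction}

Let $G=\operatorname{SL}_n$ and let $b\geq 3$. Physicists attach a four-dimensional superconformal theory of class $\cS$ to $G$ and a sphere with $b$ punctures, and attach a vertex algebra to this theory \cite{BLLPRR}, \cite{BPRR}. Arakawa has given a mathematical construction of this vertex algebra \cite{A}, which we denote by $\bV_b$. Its associated variety is a Moore--Tachikawa variety, which is the Coulomb branch of a star-shaped quiver \cite{BFN3}. The basic case is $\bV_3$, the chiral algebra of the theory $T_n$, since the others are obtained from it by gluing.

The construction is cohomological, and does not come with generators. Some fields are visible from the character. There are $b$ commuting sets of affine currents at the critical level, and for each $1\leq k\leq n-1$ there is a multiplet
$$
Q_k\cong (\wedge^k\CC^n)^{\otimes b}, \qquad \text{of conformal weight}\quad \Delta_k=\tfrac12(b-2)k(n-k).
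$$
Recall that a set of fields \emph{strongly generates} if the normally ordered monomials in these fields and their derivatives span. Refining a conjecture from \cite{BPRR}, Lemos and Peelaers proposed:

\begin{Conjecture}[\cite{LP}]
$\bV_3$ is strongly generated by the currents, the multiplets $Q_1,\ldots,Q_{n-1}$, and $G^3$--invariant fields $O_1,\ldots,O_{n-1}$ of weights $2,\ldots,n$. (Some of these may be redundant.)
\end{Conjecture}

We decide this conjecture for every $n$.

\begin{TheoremA}\label{thm A}
The conjecture is true for $n\leq 7$. It is false for every $n\geq 8$: besides $Q_4$, a second multiplet $(\wedge^4\CC^n)^{\otimes 3}$ of strong generators is needed, in weight $\Delta_4+2$.
\end{TheoremA}

The missing generators are analogues of the \emph{dressed} minuscule monopole operators of Coulomb branch theory. Let $D_k$ be the graded space of symmetric, translation invariant polynomials $p(z_1,\ldots,z_k)$ such that
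\begin{equation}\label{eq: dressings}
\deg_t\, p(z_1+t,\ldots,z_j+t,z_{j+1},\ldots,z_k)<(b-2)j(k-j) \qquad\text{for } 0<j<k.
\end{equation}
It is finite-dimensional: $D_1=\CC$, and for $k\geq2$ the degree in each variable is bounded.

\begin{TheoremA}\label{thm B}
Let $n\geq 2$ and $b\geq 3$. There are $G^b$--invariant fields $O_1,\ldots,O_{n-1}\in\bV_b$ of weights $2,\ldots,n$, and graded vector spaces $P_1,\ldots,P_{n-1}$, such that:
\begin{enumerate}
\item[(a)] $\bV_b$ is strongly generated by the currents, the $O_i$, and a subspace isomorphic to $\bigoplus_k Q_k\otimes P_k^\ast$, which cannot be replaced by a smaller one. The degree $e$ part of $P_k$ contributes in weight $\Delta_k+e$.
\item[(b)] $P_k$ embeds as a graded space into both $D_k$ and $D_{n-k}$.
\item[(c)] $P_k\cong D_k$ in degrees $e\leq n-k-2$.
\end{enumerate}
\end{TheoremA}

So the list is finite, and for $n$ large compared to $k$ it has exactly $\dim D_k$ multiplets of type $Q_k$. We do not compute $P_k$ exactly in all degrees, nor decide which $O_i$ are redundant. Neither is needed for Theorem \ref{thm A}. If singular terms in operator products are allowed, then far fewer fields suffice:

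\begin{TheoremA}\label{thm C}
The only vertex subalgebra of $\bV_b$ containing $Q_1$ is $\bV_b$ itself.
\end{TheoremA}

\subsection{Our approach}
Theorem \ref{thm C} is modelled on a result of Weekes \cite{W}. A quantized quiver Coulomb branch is generated by dressed minuscule monopole operators (see also \cite{BFN1}), and he shows that at $\hbar=1$ the smallest of these suffice. His idea is to move the question from $H_G^\ast(pt)$ to $H_T^\ast(pt)$. On this abelian side the structure constants are products of shifted linear forms, and the obstruction to generation is ruled out by looking at an extremal term.

For us the Feigin--Frenkel centre plays the role of $H_G^\ast(pt)$, and the Miura transformation that of its inclusion into $H_T^\ast(pt)$. We meet two obstructions, and compute both on the abelian side. The first concerns generation of a single block of $\bV_b$, and is a product of shifted roots (Lemma \ref{lem: jacobian}). The second concerns products of two blocks, and vanishes by an argument with the component of maximal height (Lemma \ref{lem: flat}). This leaves only the minuscule blocks, which we describe using products of copies of $Q_1$. These steps resemble the strategy of \cite{W}, but use none of its statements.

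\subsection{Relation to other work}
For $n=2,3$ the algebra $\bV_3$ is a $\beta\gamma$ system and the simple affine vertex algebra $L_{-3}(E_6)$, respectively \cite{BPRR}, \cite{A}. For $n=4$, Lemos and Peelaers found operator products for their generators by solving the associativity constraints \cite{LP}. Their evidence for general $n$ came from the character, in which generators may cancel against relations. We know of no earlier proof or counterexample for any $n\geq5$. Generators for the Coulomb branches of star-shaped quivers are studied in \cite{DG}, \cite{W}.

Our fields $O_i$ are a version of the renormalized enveloping algebra of Beilinson and Drinfeld, see \cite{FG1}. Proposition \ref{prop: basis} refines filtrations which appear in \cite{A}. Spaces like $D_k$ arise from free vertex algebras in Dotsenko and Mozgovoy's work on Donaldson--Thomas invariants of quivers \cite{DM}.

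\subsection{Some conventions}
Put $r=n-1$ and $c=b-2$. Let $\fg=\mathfrak{sl}_n$, with its trace form and its subalgebras $\fh,\fn,\fb,\fb_-$ of diagonal, strictly upper, upper and lower triangular matrices. We view weights as elements of $\fh$. For $\lambda$ dominant, $V_\lambda$ is the irreducible representation, and we set
$$
\Delta_\lambda=c\langle\lambda,\rho\rangle,\qquad N_m(\lambda)=\#\{\alpha>0:\langle\lambda+\rho,\alpha\rangle=m\},\qquad \zeta_\lambda=\prod_{m\geq1}(1-q^m)^{N_m(\lambda)-r}.
$$
We write $N_{\leq m}=N_1+\cdots+N_m$. The fundamental weights are $\varpi_k$, and $\varpi_0=\varpi_n=0$.

For $a$ of weight $d$ we write $a(z)=\sum a_{(p)}z^{-p-1}=\sum a_mz^{-m-d}$, and call $a_{(p)}$ with $p<0$ a \emph{creation mode}. Let $V=\CC\unit\oplus V_+$ be a vertex algebra with $V_+$ positively graded. Then $C_1\subset V_+$ is the span of all $\partial a$ and $a_{(-1)}a'$ with $a,a'\in V_+$. We use the following standard facts \cite{KL}. A graded subspace strongly generates if and only if it spans $V_+/C_1$. Reordering a monomial in strong generators changes it by monomials whose generators have smaller total weight. Hence $C_1$ is spanned by the nonempty ordered monomials other than the generators themselves. Likewise, a graded module which is bounded below is spanned by ordered monomials in creation modes, applied to any graded complement to the images of these modes.

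\section{Chiral algebras of class $\cS$}

In this section we recall what we need from \cite{F}, \cite{FG2}, \cite{FG3} and \cite{A}. We then find a basis for $\bV_b$.

\subsection{The centre and its abelianization}
Let $\VV_\lambda$ be the Weyl module for $\widehat\fg$ at the critical level, and let $\fz$ be the centre of the vertex algebra $\VV_0$. Deforming the level by $\epsilon$ gives a Poisson structure $\{a_{(p)}a'\}=\epsilon^{-1}\tilde a_{(p)}\tilde a'\bmod\epsilon$ on $\fz$, for $p\geq0$. By the Feigin--Frenkel theorem \cite[Chapter 8]{F}, $\fz$ is freely generated by fields $S_1,\ldots,S_r$ of weights $2,\ldots,n$, and the Miura transformation
\begin{equation}\label{eq: miura}
\mu(h)=(\partial-h_1)\cdots(\partial-h_n)=\partial^n+\sum_{i=1}^r S_i\,\partial^{n-i-1}
\end{equation}
is a Poisson embedding into the algebra generated by an $\fh$--valued field $h$. The bracket of the modes $m$ and $m'$ of $h$ is $m\delta_{m,-m'}$ times a nonzero multiple of the trace form.

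Let $Z$ be the completed algebra of modes of $\fz$, that is, of functions on opers on the punctured disc. Let $Z_+=\CC[S_{i,m}:m>0]$. Evaluation at $\mu(\lambda/t)$ is a character $\chi_\lambda$ of $Z$. On $\VV_\lambda$ the positive modes act by zero and the zero modes act by $\chi_\lambda$. The $\chi_\lambda$ are distinct for distinct dominant $\lambda$.

Perturbing $h=\lambda/t$ by $\xi t^{m-1}$, where $\xi\in\fh$, changes $S_i$ to first order by $J_i(\xi)t^{m-i-1}$. This defines a linear map $J_\lambda(m)=(J_1,\ldots,J_r):\fh\to\CC^r$.

\begin{Lemma}\label{lem: jacobian}
Let $\lambda$ be dominant.
\begin{enumerate}
\item[(a)] $\dim\ker J_\lambda(m)\leq N_m(\lambda)$. In particular $J_\lambda(m)$ is invertible for $m<0$.
\item[(b)] If $1\leq m\leq r$ and $N_m(\lambda)\geq n-m$, then every $J_i$ lies in the span of $J_1,\ldots,J_{m-1}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Put $\theta=t\partial$ and $\nu_l=\lambda_l+n-l$, so that $\nu_1>\cdots>\nu_n$. We have $t^n\mu(h)=\prod_l(\theta-n+l-th_l)$. Its variation is $-t^mR_\xi(\theta)$, where
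$$
R_\xi(\theta)=\sum_l\xi_l\prod_{a<l}(\theta+m-\nu_a)\prod_{a>l}(\theta-\nu_a).
$$
The map $\xi\mapsto(R_\xi(\nu_l))_l$ on $\CC^n$ is triangular, with diagonal entries $\prod_{a<l}(\nu_l-\nu_a+m)\prod_{a>l}(\nu_l-\nu_a)$. Exactly $N_m(\lambda)$ of these vanish, which gives (a).

If $\nu_a+m=\nu_{a'}$ with $a'<a$, then every summand of $R_\xi$ vanishes at $\nu_a$. So $R_\xi$ has at least $N_m(\lambda)$ roots. If $J_1(\xi)=\cdots=J_{m-1}(\xi)=0$ then $\deg R_\xi<n-m$. Under the hypothesis of (b) this forces $R_\xi=0$.
\end{proof}

Let $\KL$ be the category of smooth critical level $\widehat\fg$--modules on which $\fg[[t]]$ integrates to $G[[t]]$. Let $\fz_\lambda$ be the image of $Z$ in $\operatorname{End}\VV_\lambda$, and let $\Psi$ denote principal Drinfeld--Sokolov reduction.

\begin{Theorem}[\cite{FG2}, \cite{FG3}]\label{thm: FG}
\
\begin{enumerate}
\item[(a)] $\fz_\lambda=\operatorname{End}_{\widehat\fg}\VV_\lambda$ is a polynomial ring with character $\zeta_\lambda$. The module $\VV_\lambda$ is free over it, and $\Psi(\VV_\lambda)\cong\fz_\lambda$.
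\item[(b)] $Z$ acts on objects of $\KL$ through the functions on the ind-scheme of unramified opers, meaning those which are gauge equivalent to a connection without pole.
\item[(c)] $\Psi$ is an exact and fully faithful functor from $\KL$ to $Z$--modules.
\end{enumerate}
\end{Theorem}

\subsection{The algebras \texorpdfstring{$\bV_b$}{Vb} and their blocks}
Let $\bV_2$ be the algebra of chiral differential operators on $G$ at the critical level \cite{AG}. It is nonnegatively graded, with weight zero part $\CC[G]$, and is generated by $\CC[G]$ and the currents. We twist its right action by the Chevalley involution. Then $\CC[G]=\bigoplus_\lambda\CC[G]_\lambda$ with $\CC[G]_\lambda\cong V_\lambda\otimes V_\lambda$, and the two actions agree on $\fz$ \cite{FG1}. The vectors killed by $t\fg[t]$ under the first action form the submodule $\bigoplus_\lambda V_\lambda\otimes\VV_\lambda$ for the second.

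We twist the actions on $\bV_b$ in the same way where necessary. We only use the following properties.

\begin{Theorem}[\cite{A}]\label{thm: Arakawa}
For $b\geq3$, $\bV_b$ is a $\frac12\ZZ_{\geq0}$--graded vertex algebra with $b$ commuting graded homomorphisms $\VV_0\to\bV_b$. Moreover:
\begin{enumerate}
\item[(a)] Each of these makes $\bV_b$ an object of $\KL$, and they all agree on $\fz$.
\item[(b)] Reduction for the last action gives $\Psi(\bV_b)\cong\bV_{b-1}$, compatibly with the other actions.
\item[(c)] As a graded $G^b$--module, $\ch\bV_b=\sum_\lambda q^{\Delta_\lambda}\zeta_\lambda^{2-b}\ch(\VV_\lambda^{\otimes b})$, where $\VV_\lambda$ is graded starting from $0$.
\end{enumerate}
\end{Theorem}

From now on $\bV=\bV_b$. Write $\fL=\widehat\fg^{\oplus b}$ and $\fL_-=(t^{-1}\fg[t^{-1}])^{\oplus b}$. By exactness, $\Psi^c$ takes $\fL$--submodules of $\bV$ to submodules of $\bV_2$, and preserves sums, intersections, and kernels and images of elements of $Z$. It also respects operator products, since it is the cohomology of a differential vertex algebra.

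Define the {\bf block} $\bV[\lambda]$ to be the generalized eigenspace of the $S_{i,0}$ for the character $\chi_\lambda$.

\begin{Lemma}\label{lem: blocks}
We have $\bV=\bigoplus_\lambda\bV[\lambda]$, and $\ch\bV[\lambda]$ is the term indexed by $\lambda$ in Theorem \ref{thm: Arakawa}(c). The lowest weight space $Q_\lambda\cong V_\lambda^{\otimes b}$ of $\bV[\lambda]$ generates an $\fL$--submodule
$$
M_\lambda\cong\VV_\lambda\otimes_{\fz_\lambda}\cdots\otimes_{\fz_\lambda}\VV_\lambda.
$$
\end{Lemma}
\begin{proof}
The lowest weight space of a generalized eigenspace consists of singular vectors. Since the $\chi_\lambda$ are distinct, it is a sum of copies of a single $V_\lambda^{\otimes b}$. Map a sum of copies of $\VV_\lambda^{\otimes b}$ to the eigenspace, bijectively in lowest weight, and repeat with the kernel and cokernel. We see that $\ch\bV[\lambda]$ is a series in $q$ times $\ch(\VV_\lambda^{\otimes b})$. These characters are linearly independent over such series, which gives the first claim.

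The displayed tensor product surjects onto $M_\lambda$. If the kernel is nonzero, it contains a singular highest weight vector. By Theorem \ref{thm: FG}(a), applied to one factor at a time, this is a $\fz_\lambda$--multiple of the generator. So it suffices to show that the annihilator $\mathfrak a\subset Z$ of $M_\lambda$ has zero image in $\fz_\lambda$. Now $\mathfrak a$ kills $\Psi^c(M_\lambda)\neq0$. Thus the vectors of $\bV_2$ killed by $\mathfrak a$ form a nonzero graded submodule, whose lowest weight space lies in $V_\lambda\otimes\VV_\lambda$. The latter is free over the domain $\fz_\lambda$, and the claim follows.
\end{proof}

Thus $Q_k=Q_{\varpi_k}$. Let $\pi_\lambda:\bV\to Q_\lambda$ be the projection along the other blocks and the higher weights. The centre of $G$ grades $\bV$ by \emph{classes} in $\ZZ/n$. The lowest weight space in class $k$ is $Q_k$, because $\varpi_k$ is the least dominant weight in its class.

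\subsection{The fields \texorpdfstring{$O_i$}{Oi}}

\begin{Lemma}\label{lem: O}
There are $G^b$--invariant vectors $O_i\in\bV_b$ of weight $i+1$ such that $S_{j(p)}O_i=\{S_{j(p)}S_i\}$ for all $j$ and all $p\geq0$. Consequently
\begin{equation}\label{eq: SO}
[S_{j,m},O_{i,m'}]=\{S_{j,m},S_{i,m'}\}\in Z.
\end{equation}
\end{Lemma}
\begin{proof}
We use induction from $b=2$. The algebra $\bV_2$ deforms flatly over $\CC[\epsilon]$, with commuting actions $\varphi_1,\varphi_2$ of levels $-n+\epsilon$ and $-n-\epsilon$ \cite{AG}. Choose lifts of $S_i$, and let $O_i=\epsilon^{-1}(\varphi_1\tilde S_i-\varphi_2\tilde S_i)\bmod\epsilon$. Applying $(\varphi_1\tilde S_j)_{(p)}$ gives the required identity.

For the inductive step, view $\bV_b$ as a module for the last action, and let $V'$ be the image of $\VV_0$. The class of $O_i\in\bV_{b-1}$ in $\Psi(\bV_b/V')$ is killed by all $S_{j(p)}$ with $p\geq0$. It therefore defines a map $\Psi(\VV_0)=\fz\to\Psi(\bV_b/V')$. By fullness this comes from a map $\phi:\VV_0\to\bV_b/V'$. Each such $S_{j(p)}$ kills $V'$, so gives a map $\bV_b/V'\to\bV_b$. Its composite with $\phi$ has the same reduction as the map $\unit\mapsto\{S_{j(p)}S_i\}$, and by faithfulness the two are equal. So any lift of $\phi(\unit)$ satisfies the identity. We take its invariant component of weight $i+1$.
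\end{proof}

By \eqref{eq: SO} we have $(\ad S_{j,0})^2O_{i,m}=0$, so the modes of $O_i$ preserve each block.

\subsection{A basis}
Fix $\lambda$ and $m\geq1$. Because $\mu$ is Poisson, the matrix $\chi_\lambda([S_{j,m},O_{i,-m}])$ is a nonzero multiple of $J_\lambda(-m)J_\lambda(m)^{T}$. By Lemma \ref{lem: jacobian}(a) we can choose $r-N_m(\lambda)$ of the modes $O_{i,-m}$, denoted $O_\beta$, and as many linear combinations $y_\beta$ of the $S_{j,m}$, with $\chi_\lambda([y_\beta,O_\gamma])=\delta_{\beta\gamma}$. We say that these have weight $m$. Do this for all $m$, order the indices $\beta$, and write $O^\ba$, $y^\ba$ for ordered monomials.

Also choose homogeneous $x_\tau\in U(\fL_-)$ and $v_\tau\in Q_\lambda$ such that the $x_\tau v_\tau$ form a basis of $M_\lambda$.

\begin{Proposition}\label{prop: basis}
\
\begin{enumerate}
\item[(a)] The vectors $x_\tau O^\ba v_\tau$ form a basis of $\bV[\lambda]$.
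\item[(b)] $M_\lambda$ is the joint kernel in $\bV$ of the $S_{i,m}$ with $m>0$ and the $S_{i,0}-\chi_\lambda(S_{i,0})$.
\item[(c)] The ring $A_\lambda=Z_+/\{w:\pi_\lambda w=0\}$ is the polynomial ring on the $y_\beta$. The pairing $\pi_\lambda(wv)$ identifies $\bV[\lambda]/\fL_-\bV[\lambda]$ with $Q_\lambda\otimes A_\lambda^\ast$, where $A_\lambda^\ast$ is the graded dual.
\end{enumerate}
\end{Proposition}
\begin{proof}
The $y_\beta$ commute with $\fL$ and kill $Q_\lambda$. The commutator $[y_\beta,O_\gamma]$ lies in $Z$, and it kills $Q_\lambda$ if $\beta$ has greater weight than $\gamma$. So in computing $y^\ba x_\tau O^{\ba'}v_\tau$, each $y$ must be contracted with a different $O$. The result is zero if $\ba$ has more factors than $\ba'$. If they have equally many factors, and the total weight of $\ba$ is at least that of $\ba'$, the result is $\delta_{\ba\ba'}\,\ba!\,x_\tau v_\tau$.

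Given a nontrivial linear combination of the vectors in (a), pick $\ba$ occurring in it with the most factors, and then with greatest weight. Then $y^\ba$ does not kill this combination. So the vectors are independent. Their span has character $\zeta_\lambda\ch M_\lambda$, which equals $\ch\bV[\lambda]$ by Lemma \ref{lem: blocks}. This proves (a) and (b). The quotient in (c) is spanned by the $O^\ba Q_\lambda$, and these pair triangularly with the $\pi_\lambda y^\ba$. This proves (c).
\end{proof}

\begin{Corollary}\label{cor: small blocks}
$\bV[0]$ is a vertex subalgebra, strongly generated by the currents and the $O_i$. The block $\bV[\varpi_1]$ is spanned by monomials in the creation modes of these fields, applied to $\CC[\partial]Q_1$.
\end{Corollary}
\begin{proof}
We have $N_m(0)=n-m$ for $1\leq m\leq r$, and $N_m(\varpi_1)=n-m$ for $2\leq m\leq r$. In these cases Lemma \ref{lem: jacobian}(b) lets us choose the $O_\beta$ among the $O_{i,-m}$ with $i<m$, which are creation modes. For $m>r$ this is automatic.

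For $\varpi_1$ there remains a single index of weight $1$. Here we use the translation operator $\partial$ in place of $O_\beta$, and order it rightmost. The proof of Proposition \ref{prop: basis} still applies, since $[Z,\partial]\subset Z$ and $[S_{1,1},\partial]=2S_{1,0}$ acts on $Q_1$ by a nonzero Casimir eigenvalue.
\end{proof}

\subsection{Products of blocks}

\begin{Proposition}\label{prop: fusion}
If $V_\lambda$ occurs in $V_{\lambda^1}\otimes\cdots\otimes V_{\lambda^\ell}$, then $\pi_\lambda\big(a_1(z_1)\cdots a_\ell(z_\ell)\unit\big)\neq0$ for some $a_j\in Q_{\lambda^j}$.
\end{Proposition}
\begin{proof}
Let $K_0$ be the span of the coefficients of these products. Let $K$ be the analogous span with $a_j\in M_{\lambda^j}$. The space $K_0$ is stable under $\fg[t]^{\oplus b}$, and $K=U(\fL_-)K_0$. So it suffices to show that $M_\lambda\subset K$.

Let $\fz_\lambda^+$ be the ideal generated by negative modes. The module $\VV_\lambda/\fz_\lambda^+\VV_\lambda$ has one-dimensional reduction, so it is simple. Hence $M_\lambda/\fz_\lambda^+M_\lambda$ is simple, and every proper graded submodule of $M_\lambda$ lies in $\fz_\lambda^+M_\lambda$. If $K\cap M_\lambda$ were proper, then $\Psi^c(K\cap M_\lambda)$ would therefore lie in the positive weight part of $\bV_2$.

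On the other hand, Proposition \ref{prop: basis}(b) shows that $\Psi^c(M_{\lambda'})\supset\CC[G]_{\lambda'}$ for all $\lambda'$. So $\Psi^c(K)$ contains $\CC[G]_{\lambda^1}\cdots\CC[G]_{\lambda^\ell}$, which contains $\CC[G]_\lambda$. Thus $\Psi^c(K\cap M_\lambda)\supset\CC[G]_\lambda$, which has weight zero.
\end{proof}

\section{Generation by minuscules}

Let $C\subset\bV_+$ be the span of the images of the creation modes of the currents and the $O_i$. By Proposition \ref{prop: basis}(c) and Corollary \ref{cor: small blocks}, and since the $G^b$--modules $Q_\lambda$ are distinct,
\begin{equation}\label{eq: generators}
\bV_+/(C_1+C)\cong\bigoplus_{\lambda\neq0}Q_\lambda\otimes P_\lambda^\ast,\qquad P_\lambda=\{w\in A_\lambda:\pi_\lambda w\text{ kills }C_1+C\}.
\end{equation}
This is the space of strong generators needed in addition to the currents and the $O_i$. In this section we prove:

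\begin{Theorem}\label{thm: minuscules}
If $\lambda$ is a sum of two nonzero dominant weights, then $P_\lambda=0$.
\end{Theorem}

We will test elements of $P_\lambda$ against the following products.

\begin{Lemma}\label{lem: C1}
Let $a_1,\ldots,a_\ell$ be homogeneous, each of weight less than $d$, with total weight at most $d$. Then every vector $a_{1(p_1)}\cdots a_{\ell(p_\ell)}\unit$ of weight $d$ lies in $C_1$.
\end{Lemma}
\begin{proof}
We may omit factors of weight zero. If $p_1<0$ the claim is immediate. If $p_1\geq0$, commute the first mode to the right. This gives similar expressions with fewer factors and total weight less than $d$, so we conclude by induction on $\ell$.
\end{proof}

\subsection{Local expansions}
Fix distinct points $z_1,\ldots,z_\ell\in\CC$ and dominant weights $\lambda^1,\ldots,\lambda^\ell$, possibly zero, with sum $\lambda$. Let $X=\bigotimes_j\bV[\lambda^j]$. Its lowest weight is $\Delta_\lambda$, and the excess over this we call the \emph{level}. For $w\in Z_+$ define $\Phi_w:X\to Q_\lambda$ by evaluating the rational function
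$$
\Phi_w(a_1\otimes\cdots\otimes a_\ell)=\pi_\lambda\big(w\,a_1(z_1)\cdots a_\ell(z_\ell)\unit\big)
$$
at our points. Write $\Phi=\Phi_1$. In level zero this function is homogeneous of degree zero. The same is needed separately at each configuration, so we record that $\Phi\neq0$ in level zero whenever at most two of the $\lambda^j$ are nonzero. Indeed, it is then a translation invariant function of two points, homogeneous of degree zero, hence a constant, and it is nonzero by Proposition \ref{prop: fusion}. \emph{We assume from now on that $\lambda^j=0$ for $j\geq3$.}

Let $y$ be the collection of all the variables $y_\beta$ for all the factors of $X$, and let $\CC[[y]]$ be the completion of $\CC[y]$ with respect to weight. The \emph{order} of a series is the least weight of a monomial in it. Let $\cB$ be the space of $G^b$--equivariant maps $X\to Q_\lambda$ which are invariant under all $\fg^{\oplus b}$--valued rational functions that vanish at $\infty$ and have poles only at the $z_j$. The residue theorem gives $\Phi_w\in\cB$.

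\begin{Lemma}\label{lem: free}
Every element of $\cB$ is uniquely of the form $\Phi\circ f$ with $f\in\CC[[y]]$. The order of $f$ is the least level on which this element is nonzero.
\end{Lemma}
\begin{proof}
Suppose that $\Theta\in\cB$ vanishes in levels below $m$. The function $x(u-z_j)^{-p}$ acts by $x_{-p}$ on the $j$th factor, and by operators which do not raise the level on the others. So in level $m$, $\Theta$ factors through $\bigotimes_j(Q_{\lambda^j}\otimes A_{\lambda^j}^\ast)$. Now $Q_\lambda$ occurs once in $\bigotimes_jQ_{\lambda^j}$, and $\Phi$ is nonzero on it. Hence $\Theta=\Phi\circ f_m$ in level $m$, for a unique $f_m$ of weight $m$. Subtract $\Phi\circ f_m$ and continue.
\end{proof}

The centre $Z$ of each factor acts on $\cB$, commuting with $y$. So it acts through a homomorphism to $\CC[[y]]$, under which the mode $S^{(j)}_{i,m}$ of the $j$th factor has order at least $m$. A correlation function with an insertion of $S_i(u)$ is rational in $u$. It is $O(u^{-i-1})$ at infinity with leading coefficient given by $\chi_\lambda$, because $\pi_\lambda$ kills negative modes. Thus the insertion acts by
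\begin{equation}\label{eq: global}
\mathsf S_i(u)=\sum_j\sum_{p\geq0}S^{(j)}_{i(p)}(u-z_j)^{-p-1},
\end{equation}
whose expansion at $z_j$ is the field $S_i^{(j)}(u-z_j)$. Expanding at infinity instead, we obtain a ring homomorphism
$$
\iota:A_\lambda\longrightarrow\CC[[y]],\qquad\Phi_w=\Phi\circ\iota(w).
$$
At $y=0$, \eqref{eq: global} gives the eigenvalues of the Gaudin Hamiltonians on the product of highest weight vectors. By \cite{FFR} these are the coefficients of $\mu(h)$ for $h=\sum_j\lambda^j/(u-z_j)$. We now study the derivative of $\iota$ at this point.

\subsection{The abelian side}
After a diagonal gauge transformation, the oper $\mu(h)$ is the connection $\partial+F$, where
$$
F=-\sum_i T_{\alpha_i}E_{i+1,i},\qquad T_\alpha=\prod_j(u-z_j)^{\langle\lambda^j,\alpha\rangle}.
$$
Put $\nabla=\partial+\ad F$. A first order deformation of the oper is a $\fb$--valued function, taken modulo $\nabla$ of $\fn$--valued functions. The differential $d\mu$ is induced, up to sign, by $\fh\subset\fb$.

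Write $s_k$ for the component of $s\in\fg$ of height $k$. Let $\cS$ be the space of $\fn$--valued solutions of
\begin{equation}\label{eq: flat}
s_k'+[F,s_{k+1}]=0,\qquad k\geq1.
\end{equation}
They are polynomials, and evaluation at any point identifies $\cS$ with $\fn$. Set
$$
\cG=\{[F,s_1]:s\in\cS\}\subset\fh[u].
$$
Since $[F,s_1]=\nabla s$ for $s\in\cS$, we have $\cG\subset\ker d\mu$. By the $m$--jet at $x\in\CC$ we mean the class modulo $(u-x)^m$.

\begin{Lemma}\label{lem: flat}
Let $m\geq1$.
\begin{enumerate}
\item[(a)] The elements of $\cG$ of degree less than $m$ form a space of dimension $N_{\leq m}(\lambda)$. The $m$--jets of $\cG$ at $z_j$ form a space of dimension $N_{\leq m}(\lambda^j)$.
\item[(b)] Let $p\in\fh[u]$ have degree less than $m$. If at each $x\in\CC$ the $m$--jet of $p$ is that of some element of $\cG$, then $p\in\cG$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Put $\lambda^x=\lambda^j$ if $x=z_j$, and $\lambda^x=0$ otherwise. For a rational $\fb$--valued function $s$ with root components $s_\alpha$, including $\alpha=0$, define
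$$
v_x(s)=\min_\alpha\big(\ord_xs_\alpha+\langle\lambda^x+\rho,\alpha\rangle\big),\qquad d(s)=\max_\alpha\big(\deg s_\alpha+\langle\lambda+\rho,\alpha\rangle\big).
$$
We have $v_x(s')\geq v_x(s)-1$ and $d(s')\leq d(s)-1$. On $\fn$--valued functions $\ad F$ lowers both $v_x$ and $d$ by exactly one, because the adjoint action of a principal nilpotent of height $-1$ is injective on $\fn$. So \eqref{eq: flat} implies
\begin{equation}\label{eq: monotone}
v_x(s_{k+1})\geq v_x(s_k),\qquad d(s_{k+1})\leq d(s_k).
\end{equation}
Let $s\in\cS$ and $p=[F,s_1]$. By \eqref{eq: monotone}, $v_x(s)=\ord_xp+1$ and $d(s)=\deg p+1$. Integrating \eqref{eq: flat} from the top height down shows that $v_x(s)$ equals $v_x$ of the constant $s(x)$, and that $d(s)$ equals $d$ of the constant $s(0)$. Part (a) follows.

For (b), choose $\sigma^x\in\cS$ giving the $m$--jet of $p$ at $x$. Define a rational function $s_1$ by $[F,s_1]=p$. Then
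\begin{equation}\label{eq: bounds}
d(s_k)\leq m,\qquad v_x(s_k-\sigma^x_k)\geq m+1\quad\text{for all }x
\end{equation}
holds for $k=1$. Suppose that it holds for some $k<m$. At a point $x$ other than the $z_j$, the difference $s_k-\sigma^x_k$ vanishes to order at least two. So $s_k'(x)$ lies in the image of $\ad F(x)$. Hence \eqref{eq: flat} has a unique rational solution $s_{k+1}$, and it satisfies \eqref{eq: bounds} by \eqref{eq: monotone}.

We continue up to the maximal height $k=m$. For a root $\alpha$ of height $m$, \eqref{eq: bounds} says that $T_\alpha s_\alpha$ has degree at most zero, has no poles, and vanishes at each zero of $T_\alpha$. So $s_\alpha=0$ unless $T_\alpha=1$, in which case $s_\alpha$ is constant. Thus $s_m'=0$, and $s_1+\cdots+s_m\in\cS$.
\end{proof}

Let $\mathcal T_m$ be the span of the tangent vectors $\partial/\partial y$ at $y=0$, for the variables of weight at most $m$.

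\begin{Proposition}\label{prop: rank}
Fix $e\geq0$. After adding finitely many points with weight $\lambda^j=0$, the following holds for all $m\leq e$: the images under $\iota$ of the polynomial generators of $A_\lambda$ of weight at most $m$ have linearly independent differentials on $\mathcal T_m$.
\end{Proposition}
\begin{proof}
Let $\cM_m$ be the space of rational $\fh$--valued functions $f$ which vanish at $\infty$, have poles only at the $z_j$ and of order at most $m$, and satisfy
\begin{equation}\label{eq: residues}
\Res_{z_j}(f,g)=0\qquad\text{for all $j$ and all }g\in\cG.
\end{equation}
By Lemma \ref{lem: flat}(a), $\dim\cM_m=\sum_j(rm-N_{\leq m}(\lambda^j))=\dim\mathcal T_m$.

Differentiating \eqref{eq: global} embeds $\mathcal T_m$ into the space of rational deformations $\delta S$ of the oper. Here $\delta S_i$ has poles of order at most $i+1+m$ at the $z_j$, and is $O(u^{-i-2})$ at infinity. We claim that $\mathcal T_m=\{d\mu(f'):f\in\cM_m\}$. By dimensions it suffices to prove the inclusion $\subseteq$.

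Represent $\delta S$ by a rational $\fb$--valued function $\omega$, with poles only at the $z_j$. By Theorem \ref{thm: FG}(b) the deformation is unramified at each $z_j$, so $\omega$ is locally in the image of $\nabla$. A polynomial gauge transformation turns $\nabla$ into $\partial$, and a rational function without residues has a rational primitive. So $\omega=\nabla s$ with $s$ rational. Removing the $\fn$--component of $s$ does not change $\delta S$. After this $\nabla s$ takes values in $\fb\cap\fb_-$, so $\nabla s=s_0'$. Thus $\delta S=d\mu(f')$ with $f=\pm s_0$. Every $\sigma\in\cS$ extends to a $\fg$--valued polynomial with $\nabla\sigma=0$, and then
$$
0=\Res_{z_j}(\nabla s,\sigma)=\Res_{z_j}(s_0',\sigma_0)=\Res_{z_j}(s_0,[F,\sigma_1]).
$$
So $f$ satisfies \eqref{eq: residues}. Its poles have order at most $m$, since $J_{\lambda^j}(-m')$ is injective for $m'>0$.

Write $f=f_-+f_+$, with $f_-\in\cM_m$ and $f_+$ a polynomial. Then $d\mu(f_+')$ has the same decay at infinity as $\delta S$. If $f_+$ has degree $m'\geq1$, its leading coefficient therefore lies in $\ker J_\lambda(m')$. The leading coefficients of elements of $\cG$ of degree $m'-1$ also lie in this kernel, and they span it by Lemmas \ref{lem: jacobian}(a) and \ref{lem: flat}(a). Subtracting such elements repeatedly, we get $f_+'\in\cG\subset\ker d\mu$. This proves the claim.

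The rank we must compute is that of the differentials of all $\iota(S_{i,m'})$ with $1\leq m'\leq m$. Since $J_\lambda(-m')$ is invertible, it equals the rank of the map sending $f\in\cM_m$ to its coefficients of $u^{-1},\ldots,u^{-m}$ at infinity. By the residue theorem, the annihilator of the image consists of those $p\in\fh[u]$ of degree less than $m$ whose $m$--jet at each $z_j$ is that of an element of $\cG$.

Adding points of weight zero does not change $\cG$. By Lemma \ref{lem: flat}(b) and finite-dimensionality, finitely many such points force $p\in\cG$, for all $m\leq e$ at once. The rank is then $rm-N_{\leq m}(\lambda)$, which is the number of generators in question.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: minuscules}]
Write $\lambda=\lambda^1+\lambda^2$ with both terms nonzero, and let $w\in P_\lambda$ have weight $e$. Choose points as in Proposition \ref{prop: rank}. By Lemma \ref{lem: C1}, $\Phi_w$ vanishes in levels at most $e$. So $\iota(w)$ has order greater than $e$.

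Choose nested sets $Y_1\subseteq\cdots\subseteq Y_e$ of variables, with $Y_m$ of weight at most $m$, such that the Jacobian of the generators of weight at most $m$ with respect to $Y_m$ is square and invertible. Set all other variables to zero, and give those in $Y_m\setminus Y_{m-1}$ the new weight $m$. This does not decrease orders. So $w$ lies in the kernel of
\begin{equation}\label{eq: jets}
(A_\lambda)_{\leq e}\longrightarrow\CC[Y_e]/(\text{monomials of weight}>e).
\end{equation}
The two sides have the same dimension, so it suffices to show that this map is onto.

For each $y\in Y_m\setminus Y_{m-1}$ we find $\tilde y\in(A_\lambda)_{\leq m}$ with $\iota(\tilde y)=y$ modulo weight greater than $m$. Start with a combination of $1$ and the generators of weight at most $m$, whose image has no constant term and has linear part $y$ modulo the variables outside $Y_m$. The other terms of weight at most $m$ are nonlinear monomials in $Y_{m-1}$. By induction on $m$ we can cancel them, in order of increasing weight, using monomials in the elements $\tilde y$ already found. Finally, the monomials in the $\tilde y$ of weight at most $e$ map to a basis under \eqref{eq: jets}.
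\end{proof}

\section{Generators in the minuscule blocks}

In this section we describe $P_k=P_{\varpi_k}$, and prove the theorems from the introduction.

\subsection{Dressings}
Fix $1\leq k\leq n-1$. Up to scale there is one equivariant map $\varepsilon:Q_1^{\otimes k}\to Q_k$, and permutations act on it by $\operatorname{sgn}^b$. The operator product of $Q_1$ with itself has poles of order at most $2\Delta_1-\Delta_2=c$, because $\Delta_2$ is the lowest weight in class $2$. So for $w\in A_{\varpi_k}$ and $a_j\in Q_1$ we have
\begin{equation}\label{eq: kappa}
\pi_{\varpi_k}\big(w\,a_1(z_1)\cdots a_k(z_k)\unit\big)=\frac{\kappa(w)}{\prod_{i<j}(z_i-z_j)^c}\;\varepsilon(a_1\otimes\cdots\otimes a_k),
\end{equation}
for a symmetric polynomial $\kappa(w)$. Since $k\Delta_1-\Delta_k=c\binom k2$, the degree of $\kappa(w)$ is the weight of $w$. Let
$$
E_k=\{w\in A_{\varpi_k}:\pi_{\varpi_k}w\text{ kills }C\}\supseteq P_k.
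$$

\begin{Lemma}\label{lem: kappa}
The map $\kappa:E_k\to\CC[z_1,\ldots,z_k]^{S_k}$ is injective. It is bijective in degrees at most $n-k$.
\end{Lemma}
\begin{proof}
Let $w\in E_k$ with $\kappa(w)=0$. We show that the left side of \eqref{eq: kappa} vanishes for all $a_j\in\bV[\varpi_1]$, by induction on their total weight. It vanishes if all $a_j\in\CC[\partial]Q_1$. Otherwise, by Corollary \ref{cor: small blocks}, we may assume that $a_j=x_{(-p)}a_j'$ for some $j$, where $p\geq1$ and $x$ is a current or some $O_i$. Apply the residue theorem to an insertion of $x(u)(u-z_j)^{-p}$. There is no contribution from infinity, as $w\in E_k$. So the creation mode is traded for modes $x_{(p')}$ with $p'\geq0$ at the other points. This lowers the total weight, and completes the induction.

Hence $\pi_{\varpi_k}w$ kills the span of all $k$--fold products of $\bV[\varpi_1]$. This span is a graded $\bV[0]$--submodule, so it is the sum of its intersections with the blocks. It contains $Q_k$ by Proposition \ref{prop: fusion}, and so contains $\bV[\varpi_k]$ by Proposition \ref{prop: basis}. Thus $w=0$.

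A complement to $C\cap\bV[\varpi_k]$ in $\bV[\varpi_k]$ is isomorphic to $Q_k\otimes E_k^\ast$. Modulo $\fL_-$, the block is spanned by ordered monomials in the creation modes of the $O_i$ applied to this complement. So $\zeta_{\varpi_k}\leq\zeta_0\ch E_k$, coefficientwise. On the other hand
\begin{equation}\label{eq: binomial}
\zeta_{\varpi_k}=\zeta_0\prod_{i=1}^k\frac{1-q^{n-k+i}}{1-q^i}.
\end{equation}
Up to degree $n-k$ the product is the character of the symmetric polynomials. Together with injectivity, this gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm B}]
Part (a) is \eqref{eq: generators} together with Theorem \ref{thm: minuscules}.

Let $U_j\subset\bV$ be the span of the coefficients of all $j$--fold products of $Q_1$. The functional $\pi_{\varpi_k}w$ kills $\partial U_k$ if and only if \eqref{eq: kappa} is translation invariant. Now translate the first $j$ points by $t$, and expand \eqref{eq: kappa} for large $t$. This computes $\pi_{\varpi_k}(w\,a(t)a')$ for all $a\in U_j$ and $a'\in U_{k-j}$. So the functional kills all $a_{(-p)}a'$ with $p\geq1$ if and only if only negative powers of $t$ occur. This is condition \eqref{eq: dressings}. In particular $\kappa(P_k)\subseteq D_k$. The properties of $\bV$ that we have used are unchanged on twisting all actions by the Chevalley involution. So $P_k$ also embeds into $D_{n-k}$, and (b) follows.

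For (c), take an element of $D_k$ of degree $e\leq n-k-2$. By Lemma \ref{lem: kappa} it equals $\kappa(w)$ for some $w\in E_k$. We must show that $\pi_{\varpi_k}w$ kills $C_1$. Since $\kappa$ is injective on each $P_j$, the currents, the $O_i$ and $U_1,\ldots,U_{n-1}$ strongly generate $\bV$. Order these with the currents and the $O_i$ leftmost. An ordered monomial containing one of the latter lies in $C$, and is killed. So is a derivative of an element of $U_k$.

There remain the monomials with factors from $U_{k_1},\ldots,U_{k_\ell}$, where $\ell\geq2$ and $\sum k_i\equiv k\bmod n$. If $\sum k_i=k$, the monomial is killed by the previous discussion. If $\sum k_i>k$, we claim that its weight is at least $\Delta_k+n-k-1$, which exceeds $\Delta_k+e$. To see this, merge the $k_i$ two at a time, reducing modulo $n$. This never increases $\sum\Delta_{k_i}$, because
$$
\Delta_i+\Delta_j-\Delta_{i+j}=cij\quad(i+j<n),\qquad\Delta_i+\Delta_j-\Delta_{i+j-n}=c(n-i)(n-j)\quad(i+j\geq n).
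$$
At the last merge of the second kind we have $i+j-n\leq k$. Then $(n-i)+(n-j)\geq n-k$, and so $(n-i)(n-j)\geq n-k-1$, as claimed.
\end{proof}

\subsection{The theories \texorpdfstring{$T_n$}{Tn}}

\begin{proof}[Proof of Theorem \ref{thm A}]
Let $b=3$. For $k\geq2$, an element of $D_k$ has degree at most $k-2$ in each variable. So $D_2=\CC$. An element of $D_3$ is a translation invariant linear combination of $1$ and the elementary symmetric polynomials, so $D_3=\CC$ too. If $n\leq7$ then $\min(k,n-k)\leq3$ for every $k$. By Theorem \ref{thm B}(b), each $P_k$ is then concentrated in degree zero. So the currents, the $O_i$ and the $Q_k$ strongly generate.

Next, $D_4$ contains $\sum_{i<j}(z_i-z_j)^2$, since the bounds in \eqref{eq: dressings} are $3,4,3$. If $n\geq8$ then $2\leq n-4-2$. So Theorem \ref{thm B}(c) shows that $(\wedge^4\CC^n)^{\otimes3}$ occurs in $\bV_+/C_1$ in weight $\Delta_4+2$. The conjectured list has no such multiplet, whichever invariant fields are chosen.
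\end{proof}

\begin{Remark}
The extra generator can also be seen by a direct count. For $n\geq8$, \eqref{eq: binomial} gives $\zeta_{\varpi_4}=1+q+3q^2+\cdots$. So modulo currents there are three multiplets of type $Q_4$ in weight $\Delta_4+2$. The conjectured generators supply only $\partial^2Q_4$ and $O_{1(-1)}Q_4$, since products of two or more of the $Q_j$ begin in weight $\Delta_4+3$ in this class.
\end{Remark}

\subsection{Generation by the fundamental multiplet}

\begin{proof}[Proof of Theorem \ref{thm C}]
Let $U$ be the vertex subalgebra generated by $Q_1$. It is stable under $\fg[t]^{\oplus b}$. So the subalgebra generated by $Q_1$ and the currents is $U'=U(\fL_-)\cdot U$. Its reduction $\Psi^c(U')\subseteq\bV_2$ is a subalgebra containing the currents and $\CC[G]_{\varpi_1}$, hence is all of $\bV_2$. Since $\Psi$ is exact and faithful, $U'=\bV$.

It remains to show that $U$ contains the currents. We have $\bV=U+\fL_-\bV$, and $Q_{n-1}$ is the lowest weight space in its class, so $Q_{n-1}\subset U$. By Proposition \ref{prop: fusion} with $\lambda=0$, there is a nondegenerate invariant pairing of $Q_1$ with $Q_{n-1}$ given by $a_{(p)}a'=\langle a,a'\rangle\unit$, where $p=2\Delta_1-1$. For $x$ in any of the $b$ copies of $\fg$,
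$$
x_1\big(a_{(p-1)}a'\big)=\langle xa,a'\rangle\unit.
$$
So the weight one part of $U$ has nonzero projection to each set of currents. By Theorem \ref{thm: Arakawa}(c), each of these sets occurs with multiplicity one in weight one. As $U$ is $G^b$--stable, it contains them all.
\end{proof}

\end{document}
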